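\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=25mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Ptilde}{\widetilde{\mathcal{P}}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\sfW}{\mathsf{W}}
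\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\CMM}{\mathrm{CMM}\mathbb{T}}
\newcommand{\CGC}{\mathrm{CGC}\mathbb{T}}
\newcommand{\ur}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trop}{Trop}

\title[Cluster matrixizations via transfer matrices]{Cluster matrixizations of generalized Markov numbers via transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banaian and Gyoda attached two families of matrices in $SL(2,\ZZ[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}])$ to generalized Markov cluster algebras. They sorted the triples of each kind into binary trees, gave isomorphisms between these trees, expanded cluster variables with principal coefficients over the order ideals of fence posets, and described one tree of each kind by means of these posets. We give a short, self-contained proof of all four results. It rests on one identity for $2\times2$ matrices, which turns conjugation into mutation, and on the fact that a lattice triangle of area $\frac12$ has no half-integral interior point. No skein relations are used, and neither are positivity, sign-coherence, or a prior description of $c$-vectors and $g$-vectors.
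\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Markov triple is a triple of positive integers satisfying
\[
x^2+y^2+z^2=3xyz,
\]
and its entries are called Markov numbers. We refer to \cite{Aigner} for their origin in Diophantine approximation and their later history. Vieta jumping generates all Markov triples from $(1,1,1)$. If one starts from three indeterminates instead, the jumps become the mutations of the Markov cluster algebra.

Gyoda and Matsushita \cite{GyodaMatsushita} found the same structure in the equations
\[
x^2+y^2+z^2+k_1yz+k_2xz+k_3xy=(3+k_1+k_2+k_3)xyz,\qquad k_1,k_2,k_3\in\ZZ_{\geq0}.
\]
Here a jump in the third position sends $c$ to $(a^2+k_3ab+b^2)/c$. This is a mutation in a generalized cluster algebra of Chekhov and Shapiro \cite{ChekhovShapiro}.

A second approach, due to Cohn \cite{Cohn}, places Markov numbers inside matrices of $SL(2,\ZZ)$. It was carried over to the generalized equations in \cite{GyodaMaruyama,GMS}, where two kinds of matrices appear: \emph{generalized Cohn matrices} and \emph{Markov-monodromy matrices}. Banaian and Gyoda \cite{BG} combined the two approaches. Their \emph{cluster generalized Cohn (CGC) matrices} and \emph{cluster Markov-monodromy (CMM) matrices} have Laurent polynomial entries, with a cluster variable in the upper right corner.

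The purpose of this paper is to give a simpler proof of the four main results of \cite{BG}. We prove the following, for all $k_1,k_2,k_3$.

\begin{itemize}
\item Every CMM triple and every CGC triple is a unique vertex of a unique binary tree in an explicit list (Theorems \ref{thm:CMM} and \ref{thm:CGC}).
\item For every Laurent polynomial $g$, a map $\Psi_g$ takes the CMM trees isomorphically to the CGC trees (Theorem \ref{thm:Psi}).
\item Each cluster variable with principal coefficients is a monomial times the generating function of the order ideals of a weighted fence poset (Theorem \ref{thm:expansion}).
\item The same posets give all the entries of the matrices in one CMM tree and one CGC tree (Theorem \ref{thm:combinatorial}).
\end{itemize}

In \cite{BG}, the expansion formula is proved by resolving crossings and self-crossings of posets, in the spirit of snake graph calculus \cite{CanakciSchiffler,BKK}, and comparing the result with the recursion for $F$-polynomials. The combinatorial matrices are verified afterwards, entry by entry. We go in the opposite direction. The combinatorial CMM matrices are, up to fixed factors, the transposed transfer matrices of the posets. Sliding a path across a lattice triangle shows that the three matrices of a Farey triple always have the same product, and this product is lower triangular. On the other hand, whenever three matrices of determinant one have a lower triangular product, their upper right entries obey an exchange relation (Lemma \ref{lem:key}). The expansion formula follows. The same lemma gives the classification of CMM triples, and the Cayley--Hamilton theorem transfers everything to CGC triples.

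Several of our ingredients have been used before. Transfer matrices of fences are the rank matrices of Kantarc{\i} O\u{g}uz \cite{Oguz}, written in another basis. The closest work to our geometric step is that of Gyoda \cite{GyodaWords}, who reads integer Markov-monodromy matrices off line segments. Section \ref{sec:others} discusses these and other sources. The paper \cite{BG} also studies Markov-monodromy decompositions and proves a skein-like formula for general string posets; we neither use nor reprove those results.

The article is organized as follows. Section \ref{sec:algebra} sets up the cluster algebras. Sections \ref{sec:CMM} and \ref{sec:CGC} classify CMM triples and CGC triples. Section \ref{sec:posets} proves the expansion formula, and Section \ref{sec:combinatorial} deduces the description of the two combinatorial trees. Section \ref{sec:others} compares the argument with earlier ones.

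\section{Generalized Markov Cluster Algebras and Fraction Labelings}\label{sec:algebra}

Definitions and conventions are those of \cite{BG}. We quote only two standard facts, one on semifields and one on the Farey tree, and both are stated in this section.

\subsection{Setting}

Fix $k_1,k_2,k_3\in\ZZ_{\geq0}$, with no assumption on their order. Put $\Lambda=\ZZ[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$ and
\[
\MM=\frac{x_1^2+x_2^2+x_3^2+k_1x_2x_3+k_2x_1x_3+k_3x_1x_2}{x_1x_2x_3}.
\]
\emph{Mutation} in position $i$ replaces the $i$th entry $c$ of a triple by $c'=(a^2+k_iab+b^2)/c$, where $a$ and $b$ are the other two entries. The triples obtained from $(x_1,x_2,x_3)$ by repeated mutation are the \emph{clusters}, and their entries are the \emph{cluster variables}. An \emph{ordered cluster} is any rearrangement of a cluster; in \cite{BG} it is called a non-labeled cluster. For $\sigma\in\mathfrak S_3$ we write $\xx_\sigma=(x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)})$.

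The \emph{tropical semifield} $\Trop(s_1,s_2,s_3)$ is the group of Laurent monomials in the $s_i$, with the addition $\oplus$ that takes the minimum of each exponent. In it, positive integers evaluate to $1$, and
\[
m^2\oplus mn\oplus n^2=m^2\oplus n^2=(m\oplus n)^2.
\]
Any assignment of values in a semifield to a set of indeterminates extends uniquely to a semifield homomorphism on the subtraction-free rational functions in those indeterminates; see \cite[Section 2]{FZ}.

\begin{lemma}\label{lem:position}
A cluster variable occupies the same position in all clusters containing it.
\end{lemma}

\begin{proof}
Let $\delta$ be the homomorphism to $\Trop(x_1,x_2,x_3)$ with $\delta(x_i)=x_i$. For each mutation, $\delta(c)\delta(c')=(\delta(a)\oplus\delta(b))^2$. By induction, if $c$ occurs in position $i$, then $\delta(c)$ is $x_i$ times a square. This determines $i$.
\end{proof}

If $c$ has position $i$, we put $k_c=k_i$. Thus $k_{c'}=k_c$, and mutation makes sense for ordered clusters.

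\subsection{Trees of Ordered Clusters}

Define two bijections $\ell,r$ of the set of ordered clusters by
\begin{align*}
\ell(a,b,c)&=(a,c',b), & r(a,b,c)&=(b,a',c),\\
\ell^{-1}(a,b,c)&=(a,c,b'), & r^{-1}(a,b,c)&=(b',a,c).
\end{align*}
Let $|a|>0$ be the value of $a$ at $x_1=x_2=x_3=1$; sizes of cluster variables always refer to this value. We call $(a,b,c)$ \emph{peaked} if $|b|>\max\{|a|,|c|\}$.

\begin{lemma}\label{lem:descent}
Let $(a,b,c)$ be an ordered cluster.
\begin{enumerate}
\item If it is peaked, then it equals $\omega\ell(\xx_\sigma)$ for a unique $\sigma\in\mathfrak S_3$ and a unique word $\omega$ in $\ell,r$.
\item Otherwise, it equals $\omega(\xx_\sigma)$ for a unique $\sigma\in\mathfrak S_3$ and a unique word $\omega$ in $\ell^{-1},r^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|c||c'|>\max\{|a|,|b|\}^2$, mutating an entry that is not strictly largest produces a strictly largest entry. Every cluster is reached from the initial one by a sequence of mutations without immediate repetition, and so each step of the sequence creates the strictly largest entry. Hence the cluster determines the sequence. We call its length the \emph{depth} and use induction on it.

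(1) Every $\omega\ell(\xx_\sigma)$ is peaked. If $(a,b,c)$ is peaked, its preimages $(a,c,b')$ and $(b',a,c)$ are orderings of a cluster of smaller depth, in which $b'$ is not strictly largest. If that cluster is initial, neither preimage is peaked, so $\omega$ is empty and $\xx_\sigma=(a,c,b')$. If not, exactly one preimage is peaked. This determines the last move of $\omega$, and induction applies.

(2) The moves $\ell^{-1}$ and $r^{-1}$ send a non-peaked triple to one whose last, respectively first, entry is strictly largest. So $\omega$ is empty in depth $0$, and in positive depth its last move is determined by the place of the largest entry. Undoing that move mutates the largest entry and puts the result in the middle. This gives a non-peaked triple of smaller depth.
\end{proof}

\subsection{Fraction Labeling of Cluster Variables}

We identify a reduced fraction $p/q\in[0,\infty]$ with the vector $(q,p)$. The \emph{Farey tree} has root $(\frac01,\frac11,\frac10)$, and the left and right children of a vertex $(\uu,\vv,\ww)$ are $(\uu,\uu+\vv,\vv)$ and $(\vv,\vv+\ww,\ww)$. Its vertices are the \emph{Farey triples}. They satisfy $\vv=\uu+\ww$ and $\det(\uu,\ww)=1$, and each positive rational number is the middle entry of exactly one of them \cite[Section 3.2]{Aigner}.

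Attach $(x_3,x_1',x_2)$ to the root, and apply $\ell$ or $r$ when passing to a left or right child. We denote the ordered cluster so attached to $(\uu,\vv,\ww)$ by $(x_\uu,x_\vv,x_\ww)$, and we put $k_\vv=k_{x_\vv}$. This labels the clusters whose mutation sequence begins in position $1$. The other two branches are obtained by permuting the indices $1,2,3$ cyclically.

\subsection{Principal Coefficients}

If $k_i=0$, put $d_i=1$ and $\theta_i(s)=1+s$. If $k_i>0$, put $d_i=2$ and $\theta_i(s)=1+k_is+s^2$. The initial seed has coefficients $y_1,y_2,y_3$ in $\mathbb P=\Trop(y_1,y_2,y_3)$, and its exchange matrix $B$ is given by
\[
B\cdot\operatorname{diag}(d_1,d_2,d_3)=\begin{bmatrix}0&-2&2\\2&0&-2\\-2&2&0\end{bmatrix}.
\]
Mutation of a seed in position $i$ changes the sign of its exchange matrix, and acts on its variables and coefficients by the rule of \cite{ChekhovShapiro,Nakanishi}:
\begin{gather*}
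x_ix_i'=\prod_jx_j^{d_i[-B_{ji}]_+}\cdot\frac{\theta_i\big(y_i\prod_jx_j^{B_{ji}}\big)}{\theta_i|_{\mathbb P}(y_i)},\\
y_i'=y_i^{-1},\qquad y_j'=y_j\,y_i^{d_i[B_{ij}]_+}\,\theta_i|_{\mathbb P}(y_i)^{-B_{ij}}\quad(j\neq i),
\end{gather*}
where $[n]_+=\max\{n,0\}$. The mutations that produce $x_\vv$ now produce a variable $x_\vv^\prin$, which becomes $x_\vv$ at $y_1=y_2=y_3=1$.

We rewrite this rule so that the case $k_i=0$ needs no separate treatment. Put $t_i=y_i^{d_i/2}$ and $\tau=t_1t_2t_3$. If a variable $b$ has position $i$ and coefficient $y$ in some seed, put $\eta_b=y^{d_i/2}\in\Trop(t_1,t_2,t_3)$. Call an ordering $(a,b,c)$ of the variables of a seed \emph{positive} if the entries $B_{ab},B_{bc},B_{ca}$ of its exchange matrix are positive. For such an ordering, mutation at $b$ reads
\begin{equation}\label{eq:prin}
bb'=\frac{c^2+k_b\eta_b\,ac+\eta_b^2a^2}{(1\oplus\eta_b)^2},\qquad
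\eta'_{b'}=\eta_b^{-1},\qquad \eta'_a=\eta_a(1\oplus\eta_b)^2,
\end{equation}
together with $\eta_c'=\eta_c\eta_b^2(1\oplus\eta_b)^{-2}$. In particular, $\eta_a\eta_b\eta_c=\tau$ in every seed. The initial ordering $(x_2,x_1,x_3)$ is positive, and mutation reverses the positive cyclic order. Therefore $(x_\uu^\prin,x_\vv^\prin,x_\ww^\prin)$ is positive for every Farey triple.

\section{Cluster Markov-Monodromy Matrices}\label{sec:CMM}

For a $2\times2$ matrix $A$, let $\ur A=A_{12}$, and let $A^\#$ be $A$ with its diagonal entries interchanged. Then $(AA')^\#=A'^\#A^\#$. We also put
\[
U_s=\begin{bmatrix}1&0\\s&1\end{bmatrix},\qquad T=-U_{-\MM}=\begin{bmatrix}-1&0\\\MM&-1\end{bmatrix}.
\]

\begin{definition}
A \emph{CMM matrix} is a matrix $X\in SL(2,\Lambda)$ such that $a=\ur X$ is a cluster variable and $\tr X=-k_a$. A \emph{CMM triple associated with} an ordered cluster $(a,b,c)$ is a triple $(X,Y,Z)$ of CMM matrices with $XYZ=T$ and $(\ur X,\ur Y,\ur Z)=(a,b,c)$.
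\end{definition}

All exchange relations in this paper come from the next lemma. We use it here with $\lambda=1$, and in Section \ref{sec:posets} with $\lambda=\tau$.

\begin{lemma}\label{lem:key}
Let $X,Y,Z$ be $2\times2$ matrices of determinant $1$ over a commutative ring, and put $(a,b,c)=(\ur X,\ur Y,\ur Z)$. Suppose that
$XYZ=\left[\begin{smallmatrix}-\lambda&0\\ \ast&-\lambda^{-1}\end{smallmatrix}\right]$.
Then $\ur{XY}=\lambda c$, $\ur{YZ}=\lambda^{-1}a$, and
\begin{align*}
a\,\ur{Y^{-1}XY}&=b^2-\lambda\tr(X)\,bc+\lambda^2c^2,\\
\lambda^2c\,\ur{YZY^{-1}}&=a^2-\lambda\tr(Z)\,ab+\lambda^2b^2.
\end{align*}
\end{lemma}

\begin{proof}
The first two equalities follow from $XY=(XYZ)Z^{-1}$ and $YZ=X^{-1}(XYZ)$. Let $(e,b)$ be the first row of $Y$, and put $s=\ur{YZ}=ec+bZ_{22}$. Since $\det Z=1$,
\begin{align*}
s^2-\tr(Z)\,sb+b^2&=(s-bZ_{22})(s-bZ_{11})-cZ_{21}b^2\\
&=c\big(e^2c+eb(Z_{22}-Z_{11})-b^2Z_{21}\big)=c\,\ur{YZY^{-1}}.
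\end{align*}
Substituting $s=\lambda^{-1}a$ gives the last equality. The remaining one is the last equality for the triple $(Z^\#,Y^\#,X^\#)$, whose product has $\lambda^{-1}$ in place of $\lambda$.
\end{proof}

We let $\ell$ and $r$ act on triples of invertible matrices by the Hurwitz moves
\begin{align*}
\ell(X,Y,Z)&=(X,YZY^{-1},Y), & r(X,Y,Z)&=(Y,Y^{-1}XY,Z),\\
\ell^{-1}(X,Y,Z)&=(X,Z,Z^{-1}YZ), & r^{-1}(X,Y,Z)&=(XYX^{-1},X,Z).
\end{align*}

\begin{proposition}\label{prop:moves}
Let $(X,Y,Z)$ be a CMM triple associated with $(a,b,c)$, and let $\omega$ be one of $\ell^{\pm1},r^{\pm1}$. Then $\omega(X,Y,Z)$ is a CMM triple associated with $\omega(a,b,c)$.
\end{proposition}

\begin{proof}
Each move preserves the product, and the new matrix is conjugate in $SL(2,\Lambda)$ to the one it replaces. Its upper right entry is the mutated variable by Lemma \ref{lem:key}, applied to $(X,Y,Z)$ if $\omega\in\{\ell,r\}$ and to $\omega(X,Y,Z)$ otherwise.
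\end{proof}

\begin{proposition}\label{prop:initial}
For each $\sigma\in\mathfrak S_3$ and $f\in\Lambda$, there is exactly one CMM triple $\mathbf X_\sigma(f)=(X,Y,Z)$ associated with $\xx_\sigma$ such that $X_{11}=f$.
\end{proposition}

\begin{proof}
The entries $a,b,c$ of $\xx_\sigma$ are units of $\Lambda$. Lemma \ref{lem:key} gives $fb+aY_{22}=c$ and $Y_{11}c+bZ_{22}=a$. With the traces, these equations determine all diagonal entries, and the determinants then determine the lower left entries. This proves uniqueness.

For existence, take the following matrices of determinant $1$:
\begin{gather*}
Y=\begin{bmatrix}0&b\\-1/b&-k_b\end{bmatrix},\qquad
Z=\begin{bmatrix}-k_c-a/b&c\\-c'/b^2&a/b\end{bmatrix},\\
X=T(YZ)^{-1}=\begin{bmatrix}(c+k_ba)/b&a\\ \ast&c'/b-\MM a\end{bmatrix}.
\end{gather*}
The definition of $\MM$ says that $\MM ab=c+c'+k_ab+k_ba$, so $\tr X=-k_a$ and we have a CMM triple. The conjugation $A\mapsto U_{-s}AU_s$ fixes $T$ and all upper right entries, and it adds $sa$ to $X_{11}$. As $a$ is a unit, every $f$ occurs.
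\end{proof}

Solving the two equations in this proof gives the explicit initial triples of \cite[Section 5]{BG}. The tree $\CMM(\sigma,f)$ has root $\ell\,\mathbf X_{\sigma\circ(2\,3)}(f)$, and left and right children are formed by $\ell$ and $r$. The \emph{inverse} tree $\CMM^\dag(\sigma,f)$ has root $\mathbf X_\sigma(f)$, and left and right children are formed by $\ell^{-1}$ and $r^{-1}$.

\begin{theorem}\label{thm:CMM}
All vertices of these trees are CMM triples. Conversely, let $\mathbf X$ be a CMM triple associated with $(a,b,c)$. If $|b|>\max\{|a|,|c|\}$, then $\mathbf X$ occurs in $\CMM(\sigma,f)$ for exactly one pair $(\sigma,f)\in\mathfrak S_3\times\Lambda$, and at exactly one vertex. If $|b|\leq\max\{|a|,|c|\}$, the same holds with $\CMM^\dag(\sigma,f)$.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{prop:moves}. By the same proposition, an equation $\mathbf X=\omega\ell\,\mathbf X_{\sigma\circ(2\,3)}(f)$ forces $(a,b,c)=\omega\ell(\xx_{\sigma\circ(2\,3)})$. In the peaked case, Lemma \ref{lem:descent} gives exactly one such pair $(\omega,\sigma)$. For this pair, $(\omega\ell)^{-1}\mathbf X$ is a CMM triple associated with $\xx_{\sigma\circ(2\,3)}$, so Proposition \ref{prop:initial} gives exactly one $f$. In the other case, apply the same argument to the equation $\mathbf X=\omega\,\mathbf X_\sigma(f)$.
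\end{proof}

\begin{remark}
Like the classification theorems of \cite{BG}, this is a statement about triples. A single CMM matrix need not lie in any triple. For $k_1=2$ and $b=(x_2+x_3)^2/x_1$, the CMM matrix $\left[\begin{smallmatrix}-1&b\\0&-1\end{smallmatrix}\right]$ is scalar modulo the non-unit $b$. By the theorem, every member of a triple is conjugate in $SL(2,\Lambda)$ to a matrix whose upper right entry is a unit.
\end{remark}

\section{Cluster Generalized Cohn Matrices}\label{sec:CGC}

\begin{definition}
A \emph{CGC matrix} is a matrix $P\in SL(2,\Lambda)$ such that $a=\ur P$ is a cluster variable and $\tr P=\MM a-k_a$. For such a matrix, put $S_P=k_aU_\MM$. A \emph{CGC triple associated with} an ordered cluster $(a,b,c)$ is a triple $(P,Q,R)$ of CGC matrices with $Q=PR-S_Q$ and $(\ur P,\ur Q,\ur R)=(a,b,c)$.
\end{definition}

For $g\in\Lambda$, let $\psi_g(A)=U_{\MM-g}A^\#U_g$, and let $\Psi_g$ apply $\psi_g$ to each member of a triple.

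\begin{proposition}\label{prop:psi}
The map $\psi_g$ is a bijection from CMM matrices to CGC matrices. The map $\Psi_g$ is a bijection from the CMM triples to the CGC triples associated with a given ordered cluster.
\end{proposition}

\begin{proof}
The map $\psi_g$ permutes $SL(2,\Lambda)$ and preserves upper right entries. Moreover, $\tr\psi_g(A)=\tr(A^\#U_\MM)=\tr A+\MM\ur A$. This proves the first statement.

Let $D=\operatorname{diag}(1,-1)$, and consider the linear bijection $\phi(A)=U_{\MM-g}DADU_g$. We have $DU_\MM D=-T$, and $A^\#=DA^{-1}D$ when $\det A=1$. Hence
\[
\phi(I)=U_\MM,\qquad \phi(A)\phi(A')=-\phi(ATA'),\qquad \psi_g(A)=\phi(A^{-1})\ \text{ if }\det A=1.
\]
Let $X,Y,Z$ be CMM matrices with images $P,Q,R$, and let $b=\ur Y$. The Cayley--Hamilton theorem gives $Y^{-1}+k_bI=-Y$, so
\[
PR-Q-S_Q=-\phi(X^{-1}TZ^{-1}+Y^{-1}+k_bI)=\phi(Y-X^{-1}TZ^{-1}).
\]
Thus $Q=PR-S_Q$ if and only if $XYZ=T$.
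\end{proof}

We now carry the moves and the initial triples across $\Psi_g$. If $(P,Q,R)$ is associated with $(a,b,c)$, then $\Psi_g\ell\Psi_g^{-1}(P,Q,R)$ is a CGC triple of the form $(P,Q',Q)$ associated with $(a,c',b)$. Since $k_{c'}=k_c$, the definition of a CGC triple forces $Q'=PQ-S_R$. Each of the other moves also keeps two matrices, and the third is forced in the same way. So, for every $g$, the moves become
\begin{align*}
\ell(P,Q,R)&=(P,PQ-S_R,Q), & r(P,Q,R)&=(Q,QR-S_P,R),\\
\ell^{-1}(P,Q,R)&=(P,R,P^{-1}(R+S_R)), & r^{-1}(P,Q,R)&=((P+S_P)R^{-1},P,R).
\end{align*}

Next, $\psi_g(X)_{11}=X_{22}+g\ur X$. Hence the first matrix of $\Psi_g\mathbf X_\sigma(f)$ has upper left entry
\[
f^\ast=-f+gx_{\sigma(1)}-k_{\sigma(1)}.
\]
The map $f\mapsto f^\ast$ is a bijection of $\Lambda$. By Propositions \ref{prop:initial} and \ref{prop:psi}, for each $f$ there is exactly one CGC triple $\mathbf P_\sigma(f)$ associated with $\xx_\sigma$ such that $P_{11}=f$, and $\Psi_g\mathbf X_\sigma(f)=\mathbf P_\sigma(f^\ast)$. The trees $\CGC(\sigma,f)$ and $\CGC^\dag(\sigma,f)$ of \cite[Section 4]{BG} are defined as in the previous section, with $\mathbf P$ in place of $\mathbf X$ and with the four moves just displayed.

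\begin{theorem}\label{thm:Psi}
For all $f,g\in\Lambda$ and $\sigma\in\mathfrak S_3$, the map $\Psi_g$ induces isomorphisms
\[
\CMM(\sigma,f)\to\CGC(\sigma,f^\ast),\qquad \CMM^\dag(\sigma,f)\to\CGC^\dag(\sigma,f^\ast)
\]
that preserve roots, left children and right children.
\end{theorem}

\begin{proof}
We have seen that $\Psi_g$ commutes with the four moves. It matches the roots because $\sigma$ and $\sigma\circ(2\,3)$ give the same $f^\ast$.
\end{proof}

\begin{theorem}\label{thm:CGC}
Theorem \ref{thm:CMM} holds with CGC in place of CMM throughout.
\end{theorem}

\begin{proof}
Apply $\Psi_0$, and use Proposition \ref{prop:psi} and Theorem \ref{thm:Psi}.
\end{proof}

\section{Poset Expansion Formulas}\label{sec:posets}

\subsection{Construction}

A \emph{fence} is a poset whose Hasse diagram is a path, read from a first element $\sfL$ to a last element $\sfR$. The fence $\calP\nearrow\calP'$ is obtained by placing the last element of $\calP$ below the first element of $\calP'$; in $\calP\searrow\calP'$ it is placed above. Put
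\[
z_1=t_1\frac{x_2}{x_3},\qquad z_2=t_2\frac{x_3}{x_1},\qquad z_3=t_3\frac{x_1}{x_2},\qquad\text{so that}\quad z_1z_2z_3=\tau.
\]
If $k_i>0$, a \emph{block of type $i$} is a two-element chain whose lower and upper elements have weights $k_iz_i$ and $z_i/k_i$. It is \emph{ascending} if the lower element comes first, and \emph{descending} otherwise. If $k_i=0$, a block of either kind is a single element of weight $z_i^2$.

Let $\mathcal L$ be the triangulation of the plane by the lines of slopes $-1$, $\infty$ and $0$ through the points of $\ZZ^2$. Edges of these slopes have types $1$, $2$ and $3$, respectively. A directed path crosses an edge in a \emph{descending} way if the crossing point is strictly nearer to the endpoint on the right of the path. All other crossings, including those at a midpoint, are \emph{ascending}.

\begin{definition}[{\cite[Section 7]{BG}}]
For $\vv=p/q\in(0,\infty)$, follow the segment from $0$ to $\vv$. Each crossing of an edge gives a block of the type of that edge, ascending or descending as the crossing is. Join consecutive blocks by $\searrow$ if the common endpoint of their edges is on the right of the segment, and by $\nearrow$ if it is on the left. The resulting fence is $\calP_\vv$. We also set $\calP_{0/1}=\emptyset$.
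\end{definition}

Let $\calW^\prin(\calP)$ be the sum, over all order ideals of $\calP$, of the product of the weights of their elements. Let $\calW(\calP)$ be its value at $t_1=t_2=t_3=1$. Conditions after a semicolon restrict the sum; for example, $\calW(\calP;\neg\sfL,\sfR)$ runs over the ideals that contain $\sfR$ but not $\sfL$. Finally, for $\vv=p/q\in[0,\infty)$ put
\[
\gb_\vv=(q-p-1,\,1-q,\,p+1),\qquad \gb^\circ_\vv=(q-p,\,-q,\,p),\qquad \rho=\xx^{\gb_\vv-\gb_\vv^\circ}=\frac{x_2x_3}{x_1}.
\]

\begin{theorem}\label{thm:expansion}
For every rational $\vv\in[0,\infty)$, we have $x_\vv^\prin=\xx^{\gb_\vv}\,\calW^\prin(\calP_\vv)$.
\end{theorem}

Each $z_i$ has degree zero in the grading that defines $g$-vectors, so the theorem also shows that $\gb_\vv$ is the $g$-vector of $x_\vv^\prin$. The proof occupies the rest of this section.

\subsection{Transfer Matrices}

The \emph{transfer matrix} of a nonempty fence is
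\[
\sfW(\calP)=\begin{bmatrix}
\calW^\prin(\calP;\neg\sfL,\neg\sfR)&\calW^\prin(\calP;\neg\sfL,\sfR)\\
\calW^\prin(\calP;\sfL,\neg\sfR)&\calW^\prin(\calP;\sfL,\sfR)
\end{bmatrix}.
\]
Joining two fences forbids exactly one of the four ways in which an ideal can meet the two joined elements. With $U=U_1$, this says
\[
\sfW(\calP\nearrow\calP')=\sfW(\calP)\,U\,\sfW(\calP'),\qquad
\sfW(\calP\searrow\calP')=\sfW(\calP)\,U^\top\,\sfW(\calP').
\]
Define matrices of determinant $1$ by
\[
E_i=\begin{bmatrix}z_i^{-1}&0\\k_i&z_i\end{bmatrix},\qquad
A_1=E_1,\qquad A_2=U^\top E_2U,\qquad A_3=UE_3U^\top.
\]
Ascending and descending blocks of type $i$ have transfer matrices $z_iE_i$ and $z_iE_i^\top$, also when $k_i=0$.

Consider a path between two lattice points that meets no other lattice point, and along which both coordinates strictly increase. Its \emph{word} has one letter for each crossing, in order: $A_i$ for an ascending crossing of type $i$, and $A_i^\top$ for a descending one. For $\vv=p/q\in(0,\infty)$, let $N_\vv$ be the product of the word of the segment $[0,\vv]$.

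This segment crosses $p+q-1$, $q-1$ and $p-1$ edges of types $1$, $2$ and $3$. The edges of type $1$ come first and last, and alternate with the others. A block of type $2$ is always preceded by $\searrow$ and followed by $\nearrow$, and the opposite holds for type $3$. These joins are the factors built into $A_2$ and $A_3$. Therefore
\begin{equation}\label{eq:WN}
\sfW(\calP_\vv)=z_1^{p+q-1}z_2^{q-1}z_3^{p-1}\,N_\vv
=t_1^{p+q-1}t_2^{q-1}t_3^{p-1}\,\xx^{-\gb_\vv^\circ}\,N_\vv.
\end{equation}
We complete the definition by setting
\[
N_{0/1}=(A_3^\top)^{-1},\qquad N_{1/0}=(A_2^\top)^{-1},\qquad K=A_3^\top A_1^\top A_2^\top.
\]

\begin{lemma}\label{lem:triangle}
Every Farey triple $(\uu,\vv,\ww)$ satisfies $N_\vv^\top=N_\uu KN_\ww$.
\end{lemma}

\begin{proof}
Let $\Delta=\{\alpha\uu+\beta\ww:0<\beta<\alpha<1\}$ be the open triangle with vertices $0,\uu,\vv$. It lies on the right of $[0,\vv]$, and on the left of $[0,\uu]$ and $[\uu,\vv]$. Since $\uu,\ww$ is a basis of $\ZZ^2$, it contains no point of $\frac12\ZZ^2$, that is, no vertex of $\mathcal L$ and no midpoint of an edge.

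For $\pp\in\Delta$, both coordinates strictly increase along the broken line $0\to\pp\to\vv$. This path meets each line of $\mathcal L$ that strictly separates $0$ from $\vv$ in one point, which lies in $\Delta$ and depends continuously on $\pp$. None of these points is ever a vertex or a midpoint; in particular, no two of them ever coincide. So the word of the path does not depend on $\pp$. We evaluate it in two ways.

First take $\pp$ near $\vv/2$. As $\vv$ is primitive, the only crossing of $[0,\vv]$ at a midpoint is the central one. The half-turn about $\vv/2$ preserves $\mathcal L$ and the types of edges, reverses the segment, and interchanges its two sides. Hence $N_\vv=FA_iF^\top$, where $A_i$ is the central letter and $F$ is the product of the letters before it. Moving the segment slightly to the right changes only the central letter. The product becomes $FA_i^\top F^\top=N_\vv^\top$.

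Now take $\pp$ near $\uu$, and suppose that $\uu\neq\frac01$ and $\ww\neq\frac10$. The path runs just to the left of $[0,\uu]$, passes by $\uu$, and runs just to the left of $[\uu,\vv]$. A crossing at a midpoint stays ascending when moved to the left, so the first and last parts contribute $N_\uu$ and $N_\ww$. In between, the path crosses the edges that leave $\uu$ to the west, the northwest and the north. Each is crossed near its right endpoint $\uu$, so they contribute $K$.

If $\uu=\frac01$, the first part has no crossings, and the western edge is a side of $\Delta$ and is not crossed. The factor $N_{0/1}$ cancels its letter $A_3^\top$. Likewise, if $\ww=\frac10$, the last part has no crossings and $N_{1/0}$ cancels the letter $A_2^\top$ of the northern edge. In all cases the product is $N_\uu KN_\ww$.
\end{proof}

\begin{example}
The triangle of the Farey triple $(\frac12,\frac23,\frac11)$ is shaded below.
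\begin{center}
\begin{tikzpicture}[scale=1.5]
\fill[red!25] (0,0)--(2,1)--(3,2)--cycle;
\draw (0,0) grid (3,2);
\draw (0,1)--(1,0) (0,2)--(2,0) (1,2)--(3,0) (2,2)--(3,1);
\draw[red,thick] (0,0)--(2,1)--(3,2)--cycle;
\fill (0,0) circle (1.2pt) (2,1) circle (1.2pt) (3,2) circle (1.2pt);
\node[below left] at (0,0) {$0$};
\node at (2.33,0.87) {$\uu$};
\node[above right] at (3,2) {$\vv$};
\end{tikzpicture}
\end{center}
Here $N_{2/3}=A_1^\top A_2A_1\,A_3\,A_1^\top A_2^\top A_1$, and
\[
N_{2/3}^\top=(A_1^\top A_2A_1)(A_3^\top A_1^\top A_2^\top)(A_1)=N_{1/2}\,K\,N_{1/1}.
\]
\end{example}

To compute $K$, let $H$ be the chain made of descending blocks of types $3,1,2$, in this order, joined by $\searrow$. Listing its ideals gives
\begin{equation}\label{eq:H}
N_H:=\tau^{-1}\sfW(H)=E_3^\top U^\top E_1^\top U^\top E_2^\top=\begin{bmatrix}\tau^{-1}&h\\0&\tau\end{bmatrix},
\qquad K=UN_HU,
\end{equation}
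where $\tau h=k_2z_2+z_2^2+k_1z_1z_2^2+z_1^2z_2^2+k_3z_1^2z_2^2z_3$. Comparing with the definition of $\MM$ term by term, we find
\begin{equation}\label{eq:hM}
h+1=\rho\MM\qquad\text{when }t_1=t_2=t_3=1.
\end{equation}

Now let $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ and $G=\left[\begin{smallmatrix}1&\rho\\0&\rho\end{smallmatrix}\right]$. For $\vv\in[0,\infty]$, write $N_\vv=(n_{ij})$ and define
\begin{equation}\label{eq:M}
M_\vv^\prin=G^{-1}JN_\vv^\top G=
\begin{bmatrix}n_{11}+n_{12}&\rho\,(n_{11}+n_{12}+n_{21}+n_{22})\\-\rho^{-1}n_{11}&-n_{11}-n_{21}\end{bmatrix}.
\end{equation}
With $s_i=z_i^{-1}+k_i+z_i$, the matrices for $\vv=\frac01,\frac11,\frac10$ are, in this order,
\begin{equation}\label{eq:root}
\begin{bmatrix}z_3&\rho z_3\\-s_3/\rho&-z_3-k_3\end{bmatrix},\quad
\begin{bmatrix}z_1^{-1}&\rho s_1\\-1/(\rho z_1)&-z_1^{-1}-k_1\end{bmatrix},\quad
\begin{bmatrix}-k_2&\rho/z_2\\-z_2/\rho&0\end{bmatrix}.
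\end{equation}

\begin{proposition}\label{prop:product}
Every Farey triple $(\uu,\vv,\ww)$ satisfies
\[
M_\uu^\prin M_\vv^\prin M_\ww^\prin=\begin{bmatrix}-\tau&0\\(h+\tau)/\rho&-\tau^{-1}\end{bmatrix}.
\]
The matrix triples of its left and right children are obtained from its own by $\ell$ and $r$. Moreover, $\det M_\vv^\prin=1$ and $\tr M_\vv^\prin=-k_\vv$ for all $\vv\in[0,\infty]$.
\end{proposition}

\begin{proof}
We have $J^2=-I$, and $JN^\top=N^{-1}J$ whenever $\det N=1$. By Lemma \ref{lem:triangle}, the product equals
\[
G^{-1}\,(N_\uu^{-1}J)\,(JN_\vv^\top)\,(N_\ww^{-1}J)\,G=-G^{-1}KJG.
\]
By \eqref{eq:H}, this is
\[
-(G^{-1}U)\,N_H\,(UJG)=-\begin{bmatrix}0&-1\\\rho^{-1}&\rho^{-1}\end{bmatrix}
\begin{bmatrix}\tau^{-1}&h\\0&\tau\end{bmatrix}
\begin{bmatrix}0&\rho\\-1&0\end{bmatrix},
\]
which is the stated matrix. The middle matrix of a triple is determined by the outer two and the product, so the children are given by $\ell$ and $r$. The determinants and traces are as claimed in \eqref{eq:root}, and each new matrix is conjugate to the one it replaces.
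\end{proof}

\subsection{Cluster Variables}

Put $\xi_\vv=\ur{M_\vv^\prin}$. By \eqref{eq:root},
\[
\xi_{0/1}=t_3x_3,\qquad \xi_{1/1}=\frac{x_3^2+k_1t_1x_2x_3+t_1^2x_2^2}{t_1x_1},\qquad \xi_{1/0}=\frac{x_2}{t_2}.
\]
Proposition \ref{prop:product} and Lemma \ref{lem:key} give, for every Farey triple,
\begin{align}
\xi_\uu\,\xi_{\vv+\ww}&=\xi_\vv^2+k_\uu\tau\,\xi_\vv\xi_\ww+\tau^2\xi_\ww^2,\label{eq:right}\\
\tau^2\,\xi_\ww\,\xi_{\uu+\vv}&=\xi_\uu^2+k_\ww\tau\,\xi_\uu\xi_\vv+\tau^2\xi_\vv^2.\label{eq:left}
\end{align}
In particular, every $\xi_\vv$ is subtraction-free. It remains to rescale by monomials in the $t_i$. Let $\nu$ be the homomorphism to $\Trop(t_1,t_2,t_3)$ with $\nu(x_i)=1$ and $\nu(t_i)=t_i$, and put $m_\vv=\nu(\xi_\vv)$.

\begin{lemma}\label{lem:rescale}
For all $\vv\in[0,\infty]$, we have $x_\vv^\prin=\xi_\vv/m_\vv$.
\end{lemma}

\begin{proof}
We show by induction that the seed at a Farey triple $(\uu,\vv,\ww)$ is given by
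\[
(a,b,c)=\Big(\frac{\xi_\uu}{m_\uu},\frac{\xi_\vv}{m_\vv},\frac{\xi_\ww}{m_\ww}\Big),\qquad
(\eta_a,\eta_b,\eta_c)=\Big(\frac{\tau m_\ww}{m_\vv},\frac{m_\uu}{\tau m_\ww},\frac{\tau m_\vv}{m_\uu}\Big).
\]
Since $\eta_a\eta_b\eta_c=\tau$, only the last two coefficients need to be checked. At the root, $(m_\uu,m_\vv,m_\ww)=(t_3,t_1^{-1},t_2^{-1})$. Rule \eqref{eq:prin} for $(x_2,x_1,x_3)$ gives $b=t_1\xi_{1/1}$, $\eta_b=t_1^{-1}$ and $\eta_c=t_2$, as required.

Assume the claim at $(\uu,\vv,\ww)$, and note that $\nu(a)=\nu(b)=\nu(c)=1$. Equation \eqref{eq:right} and its image under $\nu$ read
\[
\xi_\uu\xi_{\vv+\ww}=m_\vv^2\,(b^2+k_\uu\eta_a\,bc+\eta_a^2c^2),\qquad
m_\uu m_{\vv+\ww}=m_\vv^2\,(1\oplus\eta_a)^2.
\]
Their quotient is the exchange relation \eqref{eq:prin} for the positive ordering $(c,a,b)$. Hence $a'=\xi_{\vv+\ww}/m_{\vv+\ww}$. The last two coefficients at the right child $(b,a',c)$ are
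\[
\eta_a^{-1}=\frac{m_\vv}{\tau m_\ww},\qquad \eta_c(1\oplus\eta_a)^2=\frac{\tau m_{\vv+\ww}}{m_\vv},
\]
as required. Similarly, \eqref{eq:left} and its image under $\nu$ read
\[
\tau^2\xi_\ww\xi_{\uu+\vv}=m_\uu^2\,(a^2+k_\ww\eta_c\,ab+\eta_c^2b^2),\qquad
\tau^2m_\ww m_{\uu+\vv}=m_\uu^2\,(1\oplus\eta_c)^2.
\]
Their quotient is the exchange relation for $(b,c,a)$, so $c'=\xi_{\uu+\vv}/m_{\uu+\vv}$. The last two coefficients at the left child $(a,c',b)$ are
\[
\eta_c^{-1}=\frac{m_\uu}{\tau m_\vv},\qquad \eta_b(1\oplus\eta_c)^2=\frac{\tau m_{\uu+\vv}}{m_\uu}.
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
For $\vv=\frac01$, both sides are $x_3$. Otherwise, \eqref{eq:WN} and \eqref{eq:M} show that $\xi_\vv$ is a Laurent monomial in the $t_i$ times $\xx^{\gb_\vv}\calW^\prin(\calP_\vv)$. Now $\calW^\prin(\calP_\vv)$ is a polynomial in the $z_i$ with nonnegative integer coefficients and constant term $1$, so $\nu$ sends it to $1$. The monomial is therefore $m_\vv$, and Lemma \ref{lem:rescale} finishes the proof.
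\end{proof}

\section{Combinatorial CGC Matrices and CMM Matrices}\label{sec:combinatorial}

In this section $t_1=t_2=t_3=1$. For $\vv\in(0,\infty)$ let $\Ptilde_\vv=\calP_\vv\nearrow H$, and let $\Ptilde_{0/1}$ be $H$ without its block of type $3$.

\begin{definition}[{\cite[Sections 9 and 10]{BG}}]
The \emph{combinatorial} matrices are
\begin{align*}
C_\vv&=\xx^{\gb_\vv^\circ}\begin{bmatrix}
\calW(\Ptilde_\vv;\sfR)&\rho\,\calW(\Ptilde_\vv;\neg\sfR)\\
\rho^{-1}\calW(\Ptilde_\vv;\neg\sfL,\sfR)&\calW(\Ptilde_\vv;\neg\sfL,\neg\sfR)
\end{bmatrix}&&\text{for }\vv\in[0,\infty),\\
M_\vv&=\xx^{\gb_\vv^\circ}\begin{bmatrix}
\calW(\calP_\vv;\neg\sfL)&\rho\,\calW(\calP_\vv)\\
-\rho^{-1}\calW(\calP_\vv;\neg\sfL,\neg\sfR)&-\calW(\calP_\vv;\neg\sfR)
\end{bmatrix}&&\text{for }\vv\in(0,\infty),
\end{align*}
together with three exceptional matrices, whose entries we write out:
\begin{gather*}
M_{0/1}=\begin{bmatrix}\frac{x_1}{x_2}&x_3\\[2pt]-\frac{x_1^2+k_3x_1x_2+x_2^2}{x_2^2x_3}&-\frac{x_1}{x_2}-k_3\end{bmatrix},\\
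M_{1/0}=\begin{bmatrix}-k_2&x_2\\-x_2^{-1}&0\end{bmatrix},\qquad
C_{1/0}=\begin{bmatrix}\MM x_2&x_2\\-x_2^{-1}-k_2\MM&-k_2\end{bmatrix}.
\end{gather*}
\end{definition}

\begin{theorem}\label{thm:combinatorial}
For every Farey triple $(\uu,\vv,\ww)$, the triple $(M_\uu,M_\vv,M_\ww)$ is a CMM triple and $(C_\uu,C_\vv,C_\ww)$ is a CGC triple, both associated with $(x_\uu,x_\vv,x_\ww)$. Arranged along the Farey tree, they form the trees
\[
\CMM\Big((1\,3\,2),\,\frac{x_1}{x_2}\Big)\qquad\text{and}\qquad
\CGC\Big((1\,3\,2),\,\MM x_3-k_3-\frac{x_1}{x_2}\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:WN}, \eqref{eq:M} and \eqref{eq:root}, the matrix $M_\vv$ is the specialization of $M^\prin_\vv$. Its entries lie in $\Lambda$, and $\ur{M_\vv}=x_\vv$ by Lemma \ref{lem:rescale}. Proposition \ref{prop:product} and \eqref{eq:hM} show that we have CMM triples, and that children are formed by $\ell$ and $r$. The root is associated with $\ell(x_3,x_2,x_1)$, and $\ell$ does not change the first matrix. So the tree has parameters $\sigma=(1\,3\,2)$ and $f=(M_{0/1})_{11}=x_1/x_2$.

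By Proposition \ref{prop:psi} and Theorem \ref{thm:Psi}, it remains to show that $C_\vv$ equals $\psi_\MM(M_\vv)=M_\vv^\#U_\MM$. This is immediate for $\vv=\frac10$. For all other $\vv$, we have
\[
\xx^{\gb_\vv^\circ}\,\sfW(\Ptilde_\vv)=N_\vv UN_H=N_\vv\begin{bmatrix}1&\rho\MM-1\\1&\rho\MM\end{bmatrix}.
\]
The first equality follows from \eqref{eq:WN} if $\vv\neq\frac01$; for $\vv=\frac01$, both of its sides are $E_1^\top U^\top E_2^\top$. The second is \eqref{eq:H} with \eqref{eq:hM}. Let $N_\vv=(n_{ij})$ have row sums $n_1,n_2$. Then the $i$th row of the displayed matrix is $(n_i,\ \rho\MM n_i-n_{i1})$, and so
\[
C_\vv=\begin{bmatrix}\rho\MM(n_1+n_2)-n_{11}-n_{21}&\rho(n_1+n_2)\\ \MM n_1-\rho^{-1}n_{11}&n_1\end{bmatrix}.
\]
By \eqref{eq:M}, this is $M_\vv^\#U_\MM$.
\end{proof}

\section{Relationship to Other Proofs and Matrix Formulas}\label{sec:others}

\subsection{The original proof}

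We have kept two ideas from \cite{BG}: triples are classified by walking back to the initial cluster, and the poset of a mediant is built from the posets of its Farey parents. Lemma \ref{lem:triangle} is a matrix form of the second idea, which goes back to the standard factorization of Christoffel words. The other steps are replaced as follows.

\begin{itemize}
\item The invariance of the position of a cluster variable is deduced in \cite{BG} from Laurent positivity, sign-coherence and the list of $g$-vectors in \cite{Najera}. Here it is the parity argument of Lemma \ref{lem:position}.
\item The mutation of CGC triples is established there through trace identities and a second cubic equation, and its compatibility with $\Psi_g$ through an expansion of matrix entries. Here both follow from Lemma \ref{lem:key} and the Cayley--Hamilton theorem.
\item The expansion formula uses two skein relations, the $c$-vectors of \cite{Najera}, and the duality and separation theorems of \cite{Nakanishi}. Here it uses Lemma \ref{lem:key} again, followed by a rescaling. Dividing by a tropical evaluation, as in Lemma \ref{lem:rescale}, is the idea behind the separation formula of Fomin and Zelevinsky \cite{FZ}.
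\item The determinants, traces and products of the combinatorial matrices require separate poset arguments there. Here they are contained in Proposition \ref{prop:product}.
\end{itemize}

\subsection{Matrices with integer entries}

For integer Markov-monodromy triples, the correspondence between Hurwitz moves and Vieta jumps appears in \cite{GMS,GyodaGL}. The computation in Lemma \ref{lem:key} is a form of Cassini's identity for the recurrent sequence $\ur{YZ^n}$.

Gyoda \cite{GyodaWords} realizes the Hurwitz recursion in a free group by crossing words of segments. These words record the same data as ours, and he also notes their central symmetry. He relates the generalized Cohn matrix to a fixed word times the inverse of the crossing word, which parallels the formula $\psi_g(A)=\phi(A^{-1})$ in Proposition \ref{prop:psi}. That paper quotes the order ideal formula from \cite{BG}. In \cite[Chapter 7]{GyodaBook}, he factors integer generalized Cohn matrices first and derives a combinatorial description of the numbers afterwards, which is also our order of argument.

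\subsection{Matrices with Laurent polynomial entries}

Products of elementary matrices along curves are a standard tool for surfaces and orbifolds \cite{ChekhovShapiro,MusikerWilliams}, and braid group actions on monodromy data are identified with generalized mutations in \cite{CMR}. For $k_1=k_2=k_3=0$, the poset formula is a case of \cite{PRS}, and a three-parameter deformation of Cohn matrices related to $F$-polynomials is given in \cite[Section 6.3]{EJMO}. Poset and matrix expansions for punctured orbifolds, where the middle coefficients of the exchange polynomials have the form $2\cos(\pi/n)$, are proved in \cite{BKKOY} by way of snake graphs.

Finally, the question that closes \cite{BG} asks how the \emph{Musiker--Williams--Markov matrices}
\[
MW_\vv=\xx^{\gb_\vv^\circ}\begin{bmatrix}
-\calW(\calP_\vv;\sfL)&\rho\,\calW(\calP_\vv)\\
\rho^{-1}\calW(\calP_\vv;\sfL,\neg\sfR)&-\calW(\calP_\vv;\neg\sfR)
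\end{bmatrix}
\]
of a Farey triple are related. Adding $\rho^{-1}$ times the second column to the first gives $MW_\vv\,U_{1/\rho}=M_\vv$. If we take this as the definition of $MW_\vv$ for $\vv=\frac01,\frac10$, then Theorem \ref{thm:combinatorial} gives, for every Farey triple,
\[
MW_\uu\;U_{1/\rho}\;MW_\vv\;U_{1/\rho}\;MW_\ww\;U_{1/\rho}=T.
\]

\end{document}
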